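\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\haus}{\mathscr{H}}
\newcommand{\ener}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Ck}{\mathsf{C}_\kappa}
\newcommand{\wass}{\mathsf{w}_2}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\title{Exact solution of the irrigation problem in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

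\begin{document}
\maketitle

\begin{abstract}
We solve the irrigation problem between two balls of $\R^d$ in the limit $d\to\infty$, with $d(1-\alpha)\in(0,1)$ fixed. The minimal cost is given by a closed formula. For a point source, the trajectories of optimal traffic plans converge, up to isometries, to one explicit spiral. We deduce the asymptotically sharp constants in the irrigability inequality, in the optimal shape problem and in branched quantization.
\end{abstract}

\section{Introduction}

The irrigation problem asks for the cheapest network carrying a measure $\mu^-$ onto a measure $\mu^+$ in $\R^d$, when an edge through which a mass $m$ flows costs $m^\alpha$ per unit length \cite{Gil67,Xia03,MSM03,BCM05}. We write $W^\alpha(\mu^-,\mu^+)$ for the minimal cost. It is finite for all compactly supported probability measures exactly when $\alpha>1-1/d$. The qualitative theory is well developed \cite{BCM09}. Optimizers are stable in the Eulerian \cite{CDM21} and in the Lagrangian \cite{CDMPP} formulation, and their branches are regular and obey scaling laws up to unspecified constants \cite{MS10,BS14}.

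It is much harder to say what the optimizers are. Explicit solutions are known for some finite configurations, for an infinite tree in Hilbert space \cite{MM16}, and for a related planar functional \cite{Gol20}. To our knowledge, neither an optimizer nor the value of the cost has been determined for any absolutely continuous target in dimension $d\ge2$. The same is true of three basic constants: the best constant in Xia's irrigability inequality \cite{Xia03}, the cost of the optimal shape of Pegon, Santambrogio and Xia \cite{PSX19}, and the quantization constant of Pegon and Petrache \cite{PP23}.

In this paper we determine these objects as the dimension tends to infinity. We set
\[
\alpha=1-\frac{\kappa}{d},\qquad \kappa\in(0,1).
\]
In each dimension, $\kappa$ parametrizes the whole range $1-1/d<\alpha<1$. Fixing $\kappa$ fixes the exponent $\beta=1-\kappa$ which governs the landscape function \cite{San07} and the comparison with Wasserstein distances \cite{MS07}. Although $\alpha\to1$, the limit is not Monge's problem, because the branches carry exponentially small masses.

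\paragraph{Main result}
The simplest case reads as follows. The full statements are Theorems \ref{thm:cost} and \ref{thm:shape}.

\begin{thm}[Short statement]
Let $\PP_d$ be an optimal traffic plan irrigating the uniform probability measure on the unit ball of $\R^d$ from its center. As $d\to\infty$, its cost converges to
\begin{equation}\label{eq:Ck}
\Ck\coloneqq\frac{(1+\kappa)^{(1+\kappa)/2}}{(1-\kappa)\,\kappa^{\kappa/2}} .
\end{equation}
With probability tending to one, a trajectory of $\PP_d$ is uniformly close to an isometric copy of a fixed curve of length $\sqrt{1+\kappa}$. The unit tangents of this curve at arc distances $s'\le s$ from its endpoint have scalar product $(s'/s)^\kappa$. The mass flowing at arc distance $s$ from the endpoint is
\[
\Big(\frac{\sqrt\kappa}{1+\kappa}\,s+o(1)\Big)^d .
\]
\end{thm}

We also compute the cost between any two balls. For instance, for two unit balls whose centers are at distance $\xi\le4/\sqrt\kappa$, it converges to $(1-\kappa)^{-1}(4/\sqrt\kappa)^{\kappa}\xi^{1-\kappa}$. The three constants mentioned above are all given by $\Ck$, and optimal shapes become round (Corollary \ref{cor:const}). These results are asymptotic: we prove no rate, and we do not identify an optimizer in any fixed dimension.

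\paragraph{Strategy of the proof}
Suppose that a mass $\rho^d$ flows through a point of the network. This mass cannot be delivered to a set much smaller than a ball of radius $\rho$. In high dimension this forces the endpoint of a typical trajectory to stay at distance at least $\rho$ from the whole linear span of the path already travelled. The cost of a trajectory is $\int\rho^{-\kappa}$, so the network problem relaxes to a problem for a single curve in Hilbert space. We solve the latter by a calibration, and we show by a covering construction that nothing is lost in the relaxation.

Some of these ideas come from other subjects. The volume bound and the covering construction are versions of Shannon's sphere-covering arguments \cite{Sha59} and of the successive refinement of Gaussian sources \cite{EC91}. Trees with orthogonal increments, and variational problems resembling the one behind our calibration, occur for spherical spin glasses \cite{Sub21,CS17}. Calibrations for branched transport are used in \cite{MM16}. Irrigation in high dimension has been considered by Freedman \cite{Fre}, who studies the degree of vertices.

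Section \ref{sec:prelim} contains the statements and two dimension-free estimates. The Hilbert space problem is solved in Section \ref{sec:hilbert}. We pass from traffic plans to curves in Section \ref{sec:down}, and back in Section \ref{sec:up}. Section \ref{sec:proof} concludes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Background, notation, and main results}

We fix $\kappa\in(0,1)$ and set $\alpha=1-\kappa/d$. Unspecified limits are taken as $d\to\infty$. A \emph{traffic plan} $\PP$ is a probability measure on $1$-Lipschitz curves $\gamma:\R_+\to\R^d$ whose stopping time $T_\infty(\gamma)$ is integrable. Its marginals are the laws of $\gamma(0)$ and $\gamma(\infty)$. We use the following notation.
\begin{itemize}\leftskip 1.8cm \labelsep=.5cm \setlength{\itemsep}{0pt}
\item[$\omega_d$] volume of the unit ball of $\R^d$
\item[$c+r\nu$] image of the measure $\nu$ under $y\mapsto c+ry$
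\item[$\wass$] quadratic Wasserstein distance
\item[$\theta_\PP(z)$] $\PP$-measure of the set of curves passing through $z$
\item[$\Sigma_\PP$] $\coloneqq\{\theta_\PP>0\}$, the network of $\PP$
\item[$\rho_\gamma(t)$] $\coloneqq\theta_\PP(\gamma(t))^{1/d}\in[0,1]$
\item[$Z(\gamma)$] $\coloneqq\int\rho_\gamma^{-\kappa}|\gamma'|\dd t=\int\theta_\PP(\gamma)^{\alpha-1}|\gamma'|\dd t$
\item[$\ener^\alpha(\PP)$] $\coloneqq\int Z\dd\PP$, the energy of $\PP$
\item[$W^\alpha(\mu^-,\mu^+)$] least energy of a plan with marginals $\mu^\pm$, extended by $\alpha$-homogeneity to measures of equal finite mass.
\end{itemize}
Optimal plans are always parametrized by arc length. We use three standard facts.
\begin{enumerate}[(F1)]
\item $W^\alpha(\mu^-,\mu^+)$ is also the least $\alpha$-mass $\int\theta^\alpha\dd\haus^1$ of a rectifiable current with boundary $\mu^+-\mu^-$ \cite{PS06,Peg17}. It is subadditive under sums of marginals. On the probability measures of a compact set it is a distance which metrizes weak convergence. Optimal plans exist, are rectifiable, and are concentrated on simple curves \cite{Xia03,BCM09}.
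\item If $\PP$ is optimal and $\mu^-=\delta_0$, then for $\PP$-a.e.\ $\gamma$ and all $t<T_\infty(\gamma)$,
\[\theta_\PP(\gamma(t))=\PP(\{\tilde\gamma:\tilde\gamma=\gamma\text{ on }[0,t]\}).\]
See \cite{San07} or \cite[Section 1.1]{PSX19}. In particular $\rho_\gamma$ is nonincreasing before $T_\infty(\gamma)$.
\item If $\mu^\pm$ have finite support, there is an optimal plan made of finitely many simple paths, some possibly constant, in a finite forest of segments \cite{Xia03,BCM09}.
\end{enumerate}

\begin{dfn}
A sequence of probability measures $\nu_d$ on $\R^d$ is \emph{spread} if
\[
\limsup_{d\to\infty}\ \sup_{x\in\R^d}\nu_d(B_r(x))^{1/d}\le r\qquad\text{for every }r\in(0,1).
\]
It \emph{fills the ball} if, in addition, each $\nu_d$ is supported in $\bar B_1(0)$.
\end{dfn}

The uniform measures on the unit ball and on the unit sphere fill the ball. So do the uniform measures on arbitrary subsets of the ball of volume $e^{-o(d)}\omega_d$.

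Given $r_-,r_+\ge0$, not both zero, and $\xi\ge0$, we set
\[
S=r_++r_-,\quad \Delta=r_+-r_-,\quad A=(\sqrt{r_+}+\sqrt{r_-})^2,\quad w=\sqrt{\xi^2+\Delta^2},\quad w_*=\sqrt{\tfrac{A^2}{\kappa}+\Delta^2}.
\]

\begin{thm}[Cost between two balls]\label{thm:cost}
Let $\nu_d^-$ and $\nu_d^+$ fill the ball, and let $c_d\in\R^d$ satisfy $|c_d|\to\xi$. Then
\[
\lim_{d\to\infty}W^\alpha(r_-\nu_d^-,\,c_d+r_+\nu_d^+)=\cW\coloneqq
\begin{dcases}
\frac{\sqrt\kappa\,w_*^{1+\kappa}}{(1-\kappa)A}\;w^{1-\kappa}&\text{if }w\le w_*,\\[1mm]
\xi+\frac{2\sqrt\kappa}{1-\kappa}\,S&\text{if }w\ge w_*.
\end{dcases}
\]
\end{thm}

To describe the trajectories, define for $R>0$
\begin{align*}
h_R&=\min\Big\{1,R\sqrt{\tfrac{\kappa}{1+\kappa}}\Big\},&
F(R)&=h_R^{-\kappa}\sqrt{R^2-h_R^2}+\tfrac{2\sqrt\kappa}{1-\kappa}h_R^{1-\kappa},\\
L_R&=\sqrt\kappa\,h_R+\sqrt{R^2-h_R^2},&
\varrho_R(t)&=\min\Big\{1,\tfrac{\sqrt\kappa}{1+\kappa}(L_R-t)\Big\}.
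\end{align*}
The function $F$ is continuous and strictly increasing, and $F(R)=\Ck R^{1-\kappa}$ when $R^2\le1+1/\kappa$. If $r_-=0$ and $r_+=1$, then $\cW=F(\sqrt{1+\xi^2})$.

\begin{thm}[Limit of optimal traffic plans]\label{thm:shape}
Let $\nu_d$ fill the ball, let $|c_d|\to\xi$, and set $R=\sqrt{1+\xi^2}$. Let $\PP_d$ be any optimal traffic plan from $\delta_0$ to $c_d+\nu_d$. For all $s,t\in(0,L_R)$, the following convergences hold in $\PP_d$-probability:
\begin{gather*}
Z(\gamma)\to F(R),\qquad T_\infty(\gamma)\to L_R,\qquad \rho_\gamma(t)\to\varrho_R(t),\\
\langle\gamma(s),\gamma(t)\rangle\to\int_0^s\!\!\int_0^t\left(\frac{\varrho_R(\max\{s',t'\})}{\varrho_R(\min\{s',t'\})}\right)^{\kappa}\dd t'\dd s' .
\end{gather*}
\end{thm}

The limit curve begins with a straight segment exactly when $\xi>1/\sqrt\kappa$. When $\xi<1/\sqrt\kappa$, the flow splits at once into exponentially many branches.

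Let $e_{\alpha,d}$ be the least cost of irrigating a set of unit volume from the origin. By \cite[Section 2]{PSX19}, it is attained and is also the least cost among probability densities bounded by $1$. Moreover, optimal sets lie in the ball of radius $(1+\frac1{\alpha d})e_{\alpha,d}$ about the origin.

Let $Q(N)$ be the least cost of irrigating the Lebesgue measure on $[0,1]^d$ from $N$ freely chosen sources. By \cite{PP23}, $Q(N)$ is the least sum of $N$ single-source costs over all decompositions of this measure into $N$ parts, and $N^{(1-\kappa)/d}Q(N)$ has a limit $c_{\alpha,d}$ as $N\to\infty$.

\begin{cor}[Sharp constants]\label{cor:const}
As $d\to\infty$:
\begin{enumerate}[(i)]
\item the supremum of $W^\alpha(\delta_0,\mu)$ over all probability measures $\mu$ on $\bar B_1(0)$ tends to $\Ck$;
\item $\omega_d^{1/d}e_{\alpha,d}\to\Ck$, and if an optimal set is dilated to have volume $\omega_d$, the $\wass$-distance between the uniform probability measures on this set and on $B_1(0)$ tends to $0$;
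\item $\omega_d^{1/d}c_{\alpha,d}\to\Ck$.
\end{enumerate}
\end{cor}

\subsection{Dimension-free estimates}

We often use H\"older's inequality in the form
\begin{equation}\label{eq:holder}
\sum_{i=1}^N m_i^\alpha\le N^{\kappa/d}\qquad\text{whenever }\sum_{i=1}^N m_i\le1 .
\end{equation}
The next lemma gives the estimates of \cite{Xia03,MS07} with constants independent of $d$. They are obtained by using nets in place of dyadic cubes.

\begin{lem}\label{lem:crude}
There is $K=K(\kappa)$ with the following properties.
\begin{enumerate}[(i)]
\item If $\mu$ has mass $m$ and is supported in $\bar B_r(x)$, then $W^\alpha(m\delta_x,\mu)\le Krm^\alpha$.
\item Let $0<\delta\le M$, and let $\mu_d,\mu_d'$ be probability measures on $\bar B_M(0)$. Suppose they admit couplings under which the probability of a displacement larger than $\delta$ tends to $0$. Then $\limsup W^\alpha(\mu_d,\mu_d')\le12KM^\kappa\delta^{1-\kappa}$.
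\end{enumerate}
In particular, for measures supported in balls of fixed radius about the origin, $\wass(\mu_d,\mu_d')\to0$ implies $W^\alpha(\mu_d,\mu_d')\to0$.
\end{lem}

\begin{proof}
(i) We may take $x=0$ and $r=m=1$. Let $\pi_0=0$. For $j\ge1$, let $\pi_j$ be a nearest-point map onto a maximal $2^{-j}$-separated subset of $\bar B_1(0)$. This subset has at most $(3\cdot2^j)^d$ points. We have $|\pi_{j-1}y-\pi_jy|\le3\cdot2^{-j}$, so by comparison of volumes each value of $\pi_j$ occurs with at most $4^d$ values of $\pi_{j-1}$. Joining these pairs by segments and using \eqref{eq:holder} gives
\[
W^\alpha\big((\pi_{j-1})_\sharp\mu,(\pi_j)_\sharp\mu\big)\le3\cdot2^{-j}(12\cdot2^j)^\kappa .
\]
These bounds are summable in $j$, and $(\pi_j)_\sharp\mu$ converges weakly to $\mu$.

(ii) By (i), the part of the coupling with displacement larger than $\delta$ can be routed through the origin at cost $o(1)$. Cover $\bar B_M(0)$ by at most $(3M/\delta)^d$ closed balls of radius $\delta$, and split the rest of the coupling according to the ball containing the initial point. A part of mass $m_i$ can be routed through the center of its ball at cost $4K\delta m_i^\alpha$. We conclude by \eqref{eq:holder}.
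\end{proof}

\begin{lem}\label{lem:gauss}
Let $g_d$ be the centered Gaussian measure with covariance $\frac1d\mathrm{Id}$. If $\nu_d$ is spread and $\limsup\int|y|^2\dd\nu_d\le1$, then $\wass(\nu_d,g_d)\to0$. Consequently $|y|\to1$ and $\langle y,u_d\rangle\to0$ in $\nu_d$-probability, for every bounded sequence of vectors $u_d\in\R^d$.
\end{lem}

\begin{proof}
Fix $\eps\in(0,1)$, and let $\nu_d'$ be the convolution of $\nu_d$ with the uniform probability measure on $B_\eps(0)$. Its density is at most $e^{o(d)}/\omega_d$, and its second moment is at most $1+\eps^2+o(1)$. Talagrand's inequality \cite{Tal96} bounds $\wass^2(\cdot,g_d)$ by $2/d$ times the relative entropy with respect to $g_d$. Since $\omega_d^{2/d}\sim2\pi e/d$, it gives
\[
\wass^2(\nu'_d,g_d)\le\int|y|^2\dd\nu_d'+\log\frac{2\pi}{d}-\frac2d\log\omega_d+o(1)\le\eps^2+o(1).
\]
Hence $\limsup\wass(\nu_d,g_d)\le2\eps$. The last assertion holds for $g_d$, and therefore for $\nu_d$.
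\end{proof}

\section{A variational problem for curves in Hilbert space}\label{sec:hilbert}

In this section $H$ is a real Hilbert space, and all spans are closed.

\subsection{Calibration of the spiral}

\begin{prp}\label{prp:calib}
Let $\gamma:[0,T]\to H$ be $1$-Lipschitz, with $R\coloneqq|\gamma(T)-\gamma(0)|>0$. Let $D(t)$ be the distance from $\gamma(T)$ to the affine span of $\gamma([0,t])$. Then
\begin{equation}\label{eq:calib}
\int_0^T\min\{1,D(t)\}^{-\kappa}\dd t\ge F(R).
\end{equation}
If equality holds, then $T=L_R$, $D=\varrho_R$ on $(0,T)$, and
\[
\langle\gamma'(s),\gamma'(t)\rangle=\big(\varrho_R(t)/\varrho_R(s)\big)^\kappa\qquad\text{for a.e.\ }(s,t)\text{ with }s\le t.
\]
\end{prp}

\begin{proof}
We may assume that $\gamma(0)=0$ and that the integral is finite. Since $D$ is nonincreasing, it is then positive on $[0,T)$. Also $D(t)\le T-t$. Write $Y=\gamma(T)$ and $h=h_R$, and let $\Pi_t$ be the orthogonal projection onto the span of $\gamma([0,t])$.

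\emph{Step 1 -- A scalar profile.} Define $a:(0,R^2)\to\R_+$ by
\[
a(u)=\sqrt\kappa\,u^{-(1+\kappa)/2}\ \text{ if }u<h^2,\qquad
a(u)=h^{-\kappa}(R^2-h^2)^{-1/2}\ \text{ if }u\ge h^2 .
\]
Then $\int_0^{R^2}a=F(R)$. The function $u\mapsto\int_u^{R^2}a^2$ equals $u^{-\kappa}$ on $(0,h^2]$, and it is affine and decreasing on $[h^2,R^2]$. If $h<1$, the affine part is tangent to $u^{-\kappa}$ at $h^2$. If $h=1$, it starts from the value $1$. In both cases
\begin{equation}\label{eq:obstacle}
\int_u^{R^2}a^2\le\min\{1,u\}^{-\kappa},\qquad\text{with equality exactly when }u\le h^2 .
\end{equation}

\emph{Step 2 -- The calibration.} For $s\le t$ we have $\langle\Pi_sY,\Pi_tY\rangle=R^2-D(s)^2$. Hence
\[
J(\Pi_tY)\coloneqq\one_{(D(t)^2,R^2)}
\]
defines a linear isometry $J$ from the span $H_0$ of the vectors $\Pi_tY$ into $L^2(0,R^2)$. Note that $JY=1$. For $t<T$ set
\[
a_t=a\,\one_{(D(t)^2,R^2)},\qquad N_t=J^*a_t\in H_0 .
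\]
If $s\le t$, then $\Pi_sN_t=N_s$. Indeed both vectors lie in $H_0$, and their scalar products with $\Pi_rY$ both equal the integral of $a$ over $(D(\min\{r,s\})^2,R^2)$. By \eqref{eq:obstacle},
\begin{equation}\label{eq:Nbound}
|N_t|\le\|a_t\|_{L^2}\le\min\{1,D(t)\}^{-\kappa}.
\end{equation}
For a.e.\ $s$, the vector $\gamma'(s)$ is a limit of left difference quotients, so $\Pi_s\gamma'(s)=\gamma'(s)$. Therefore
\[
\int_0^t\langle N_s,\gamma'(s)\rangle\dd s=\langle N_t,\gamma(t)\rangle=\int_{D(t)^2}^{R^2}a-\langle N_t,Y-\gamma(t)\rangle .
\]
The last term has modulus at most $(T-t)\min\{1,D(t)\}^{-\kappa}\le\int_t^T\min\{1,D\}^{-\kappa}$, which vanishes as $t\to T$. We obtain
\[
\int_0^T\langle N_s,\gamma'(s)\rangle\dd s=F(R),
\]
and \eqref{eq:calib} follows from \eqref{eq:Nbound}.

\emph{Step 3 -- The equality case.} If equality holds, then for a.e.\ $t$ both inequalities in \eqref{eq:Nbound} are equalities, and $\gamma'(t)=N_t/|N_t|$. The first equality gives $JN_t=a_t$. The second gives $D(t)\le h$, by \eqref{eq:obstacle}. Thus $\gamma'(t)=D(t)^\kappa N_t$. Applying $J$ to $Y=\int_0^T\gamma'$, we find
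\[
\int_{\{D^2<u\}}D(t)^\kappa\dd t=\frac1{a(u)}\qquad\text{for a.e.\ }u\in(0,R^2).
\]
This determines the distribution of $D$:
\[
|\{D<r\}|=\frac{1+\kappa}{\sqrt\kappa}\,r\quad\text{for }r\le h,\qquad
|\{D=h\}|=\sqrt{R^2-h^2}-\frac{h}{\sqrt\kappa}.
\]
The last quantity vanishes if $h<1$. Since $D$ is nonincreasing, we get $T=L_R$ and $D=\varrho_R$ on $(0,T)$. Finally $\langle N_s,N_t\rangle=|N_s|^2=D(s)^{-2\kappa}$ for $s\le t$, which gives the formula for the tangents.
\end{proof}

\subsection{Curves joining two balls}

Set $G(\ell)=F(\sqrt{1+\ell^2})$ for $\ell\ge0$. Explicitly,
\[
G(\ell)=\Ck(1+\ell^2)^{(1-\kappa)/2}\ \text{ if }\ell\le\kappa^{-1/2},\qquad
G(\ell)=\ell+\tfrac{2\sqrt\kappa}{1-\kappa}\ \text{ if }\ell\ge\kappa^{-1/2}.
\]
The derivative of the first expression increases from $0$ to $1$ on $[0,\kappa^{-1/2}]$. Hence $G$ is increasing and convex. For $h\in(0,1]$ define
\[
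\ell(h)=\sqrt{\xi^2+\Delta^2(1-h^2)},\qquad
\Phi(h)=S\,h^{1-\kappa}\,G\Big(\frac{\ell(h)}{Sh}\Big).
\]

\begin{lem}\label{lem:min}
If $w>0$, then $\min\Phi=\cW$. The minimum is attained at $h=\min\{1,w/w_*\}$, where
\begin{equation}\label{eq:trunk}
\ell(h)\ge\frac{Sh}{\sqrt\kappa}\qquad\text{and}\qquad
\Phi(h)=h^{-\kappa}\ell(h)+\frac{2\sqrt\kappa}{1-\kappa}\,S\,h^{1-\kappa}.
\end{equation}
\end{lem}

\begin{proof}
The function $v(h)=\sqrt\kappa\,\ell(h)/h$ is decreasing. Where $v\le S$ we have
\[
\Phi(h)=\Ck S^\kappa\big(w^2+(S^2-\Delta^2)h^2\big)^{(1-\kappa)/2},
\]
which is nondecreasing. Where $v\ge S$, formula \eqref{eq:trunk} holds, and
\[
\Phi'(h)=\sqrt\kappa\,h^{-\kappa}\big(2S-v-\Delta^2/v\big).
\]
On $[S,\infty)$ the function $v+\Delta^2/v$ is increasing, and it equals $2S$ at $v=S+\sqrt{S^2-\Delta^2}=A$. So $\Phi$ is nonincreasing while $v\ge A$, that is for $h\le w/w_*$, and nondecreasing afterwards.

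If $w\ge w_*$, the minimum is $\Phi(1)=\cW$. Otherwise we insert $\ell(h)=Ah/\sqrt\kappa$ and $2S=A+\Delta^2/A$ in \eqref{eq:trunk}. This gives
\[
\Phi(h)=h^{1-\kappa}\frac{\sqrt\kappa\,w_*^2}{(1-\kappa)A}=\cW\qquad\text{at }h=w/w_*.\qedhere
\]
\end{proof}

\begin{prp}\label{prp:two}
Let $r_\pm>0$. Let $x,y\in H$ be unit vectors orthogonal to a vector $c$ with $|c|=\xi$. Let $\gamma:[0,T]\to H$ be a $1$-Lipschitz curve from $r_-x$ to $c+r_+y$, and let $t_*\in[0,T]$. Denote by $V_t$ the linear span of $c$ and of the arc of $\gamma$ between the times $t_*$ and $t$, and set
\[
\rho(t)=\min\{\dist(x,V_t),\dist(y,V_t)\}.
\]
Then $\int_0^T\rho^{-\kappa}\dd t\ge\cW$.
\end{prp}

\begin{proof}
We may assume that $w>0$ and that the integral is finite. Since $T\ge w$ and $\rho\le h\coloneqq\rho(t_*)$, we have $h\in(0,1]$. Set $\sigma=\sqrt{1-h^2}$, and write $\gamma(t_*)=p_1+p_2$ with $p_1\in\R c$ and $p_2\perp c$.

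As $p_2\in V_{t_*}$, both $\langle x,p_2\rangle$ and $\langle y,p_2\rangle$ are at most $\sigma|p_2|$. Expanding the squares gives
\begin{align*}
|\gamma(T)-\gamma(t_*)|^2&\ge r_+^2h^2+\ell_+^2,&\ell_+&\coloneqq\sqrt{|c-p_1|^2+(r_+\sigma-|p_2|)^2},\\
|\gamma(0)-\gamma(t_*)|^2&\ge r_-^2h^2+\ell_-^2,&\ell_-&\coloneqq\sqrt{|p_1|^2+(r_-\sigma-|p_2|)^2}.
\end{align*}
By the triangle inequality in the plane, $\ell_++\ell_-\ge\ell(h)$.

For $t\ge t_*$, let $D(t)$ be the distance from $\gamma(T)$ to the affine span of $\gamma([t_*,t])$. Then $D(t)\ge r_+\dist(y,V_t)$, so $\rho(t)\le\min\{h,D(t)/r_+\}$. We apply Proposition \ref{prp:calib} to the arc $\gamma|_{[t_*,T]}$, with space and time divided by $r_+h$, and obtain
\[
\int_{t_*}^T\rho^{-\kappa}\ge r_+h^{1-\kappa}\,G\Big(\frac{\ell_+}{r_+h}\Big).
\]
The reversed arc $\gamma|_{[0,t_*]}$ satisfies the same bound with $r_-$ and $\ell_-$. Since $G$ is convex and increasing, the sum of the two bounds is at least $\Phi(h)\ge\cW$.
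\end{proof}

\section{From traffic plans to curves}\label{sec:down}

The volume argument requires that a point of the network determine a portion of each trajectory passing through it.

\begin{dfn}
Let $\PP$ be a rectifiable traffic plan concentrated on simple curves parametrized by arc length. We call $\PP$ \emph{rooted} if there are a Borel map $\gamma\mapsto t_*(\gamma)\in[0,T_\infty(\gamma)]$ and, for $\haus^1$-a.e.\ $z\in\Sigma_\PP$, a curve $\pi_z$ with the following property. For $\PP$-a.e.\ $\gamma$ passing through $z$, say at time $t\le T_\infty(\gamma)$,
\[
\gamma\big(t+s\sign(t_*-t)\big)=\pi_z(s)\qquad\text{for }0\le s\le|t_*-t| .
\]
\end{dfn}

By (F2), an optimal plan with a single source is rooted, with $t_*=0$. The plans in (F3) are rooted as well. To see this, choose a root in each tree of the forest. Let $\pi_z$ be the path from $z$ to the root, and let $t_*(\gamma)$ be the time at which $\gamma$ is closest to the root in the tree distance.

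We also need a compactness remark. Let $\gamma_d$ be $1$-Lipschitz curves in $\R^d$ with bounded stopping times and bounded initial points, and let $c_d\in\R^d$ be bounded. List $c_d$ and the points $\gamma_d(t)$, for rational $t$, in an order independent of $d$. By the Gram--Schmidt process there is a linear isometry $\R^d\to\ell^2$ which maps the $k$-th vector of the list into the span of the first $k$ basis vectors, for every $k$. After these embeddings, a diagonal argument gives a subsequence along which
\begin{equation}\label{eq:conv}
c_d\to c,\qquad\gamma_d\to\gamma\text{ uniformly},\qquad T_\infty(\gamma_d)\to T,\qquad t_*(\gamma_d)\to t_* .
\end{equation}
As in Proposition \ref{prp:two}, we denote by $V_t$ the span of $c$ and of the arc of $\gamma$ between $t_*$ and $t$.

\begin{prp}\label{prp:volume}
Let $\PP_d$ be rooted traffic plans in $\R^d$ with bounded energies, and let $c_d\in\R^d$ be bounded. Let $\gamma\mapsto y_d(\gamma)\in\R^d$ be Borel maps whose laws under $\PP_d$ are spread. Then there are sets of curves $\mathcal G_d$, with $\PP_d(\mathcal G_d)\to1$, having the following property.

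Suppose that, along some sequence of dimensions, $\gamma_d\in\mathcal G_d$, \eqref{eq:conv} holds, and $y_d(\gamma_d)\to y$ in $\ell^2$. Then, along a subsequence,
\[
\limsup\rho_{\gamma_d}(t)\le\dist(y,V_t)\qquad\text{for a.e.\ }t\in(0,T).
\]
\end{prp}

\begin{proof}
\emph{Step 1 -- Bad times are rare.} Let $n\ge2$ be a power of $2$. Denote by $\mathcal C_n(\gamma,t)$ the set of points
\[
b\,c_d+\sum_{0\le j\le\min\{n^2,\,n|t_*-t|\}}b_j\,\gamma\big(t+\tfrac jn\sign(t_*-t)\big),
\qquad b,b_j\in\tfrac1n\mathbb Z\cap[-n,n].
\]
Call a time $t<T_\infty(\gamma)$ \emph{$n$-bad} for $\gamma$ if
\[
\dist\big(y_d(\gamma),\mathcal C_n(\gamma,t)\big)<\rho_\gamma(t)-2/n .
\]
Let $\Lambda_d(r)$ be the supremum, over all balls of radius $r$, of the probability that $y_d$ lies in the ball.

Fix $z\in\Sigma_{\PP_d}$ for which $\pi_z$ is defined. For almost all curves through $z$, the sets $\mathcal C_n(\gamma,t)$ with $\gamma(t)=z$ lie in one set determined by $\pi_z$. This set has at most $C_n$ points, with $C_n$ independent of $d$ and $z$. Let $i$ be the integer part of $n\,\theta_{\PP_d}(z)^{1/d}$. If $i<2$, no curve passes through $z$ at a bad time. Otherwise, the curves which do so have total mass at most
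\[
C_n\Lambda_d\Big(\frac{i-1}n\Big)\le\eps_{n,d}\,\theta_{\PP_d}(z),\qquad
\eps_{n,d}\coloneqq C_n\max_{2\le k\le n}\frac{\Lambda_d((k-1)/n)}{(k/n)^d}.
\]
For fixed $n$ we have $\eps_{n,d}\to0$, because the laws of $y_d$ are spread. The curves are simple and have unit speed, so Fubini's theorem gives
\[
\int|\{t:t\text{ is $n$-bad for }\gamma\}|\dd\PP_d(\gamma)\le\eps_{n,d}\int_{\Sigma_{\PP_d}}\theta_{\PP_d}\dd\haus^1\le\eps_{n,d}\,\ener^\alpha(\PP_d).
\]
Choose $n_d\to\infty$ so slowly that $\eps_{n_d,d}\to0$. By Markov's inequality there are sets $\mathcal G_d$, with $\PP_d(\mathcal G_d)\to1$, on which the measure of the set of $n_d$-bad times tends to $0$ uniformly.

\emph{Step 2 -- Passing to the limit.} Take a subsequence along which the measures of the sets of $n_d$-bad times of $\gamma_d$ are summable. Then a.e.\ $t\in(0,T)\setminus\{t_*\}$ is eventually not bad. Fix such a $t$.

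Let $p$ be a finite linear combination, with dyadic rational coefficients, of $c$ and of points $\gamma(t+s\sign(t_*-t))$, with $s\in[0,|t_*-t|)$ dyadic. For large $d$, the same combination $p_d$ formed with $c_d$ and $\gamma_d$ belongs to $\mathcal C_{n_d}(\gamma_d,t)$. Hence
\[
\limsup\rho_{\gamma_d}(t)\le\lim|y_d(\gamma_d)-p_d|=|y-p| .
\]
Such points $p$ are dense in $V_t$, which proves the claim.
\end{proof}

\section{From curves to traffic plans}\label{sec:up}

\begin{lem}\label{lem:code}
Let $q\in(0,1)$ and $0<\eta<\sqrt{1-q^2}$. For every $n\ge3$ there is a set $U$ of at most $C(\eta)\,n\,q^{-n}$ unit vectors of $\R^n$ with the following property: every unit vector $y$ satisfies $|\langle y,f\rangle-\sqrt{1-q^2}|\le\eta$ for some $f\in U$.
\end{lem}

\begin{proof}
If $f$ is uniform on the sphere, then $\langle y,f\rangle$ has density at least $\frac12(1-s^2)^{(n-3)/2}$ on $(-1,1)$. It therefore falls in $[\sqrt{1-q^2}-\eta/2,\sqrt{1-q^2}]$ with probability at least $\eta q^n/4$.

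Take an $\eta/2$-net of the sphere with at most $(1+4/\eta)^n$ points, and draw $N$ independent uniform vectors. The probability that some point of the net has no scalar product in that interval is at most $(1+4/\eta)^n\exp(-N\eta q^n/4)$. This is less than $1$ for some $N\le C(\eta)nq^{-n}$.
\end{proof}

We write $\hat c_d=c_d/|c_d|$, with $\hat c_d=0$ if $c_d=0$. In the next statement the measures need not be spread.

\begin{prp}\label{prp:upper}
Let $|c_d|\to\xi$, and let $\nu_d$ be probability measures on $\bar B_1(0)$ such that $\langle y,\hat c_d\rangle\to0$ in $\nu_d$-probability. Then
\[
\limsup W^\alpha(r_-\nu_d,\,c_d+r_+\nu_d)\le\cW .
\]
\end{prp}

\begin{proof}
If $w=0$, this follows from Lemma \ref{lem:crude}. Assume $w>0$ and take $h=\min\{1,w/w_*\}$.

\emph{Step 1 -- The model curve.} We work in the Hilbert space $\R e_0\oplus L^2(0,1)$, where $e_0$ is a unit vector. Set
\[
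p_-=r_-\one_{(h^2,1)},\qquad p_+=\xi e_0+r_+\one_{(h^2,1)},\qquad e=\frac{p_+-p_-}{\ell(h)}.
\]
Note that $|e|=1$. For $0<r\le h$ define
\begin{align*}
N_\pm(r)&=\pm h^{-\kappa}e+\sqrt\kappa\,u^{-(1+\kappa)/2}\,\one_{(r^2,h^2)}(u),\\
\Gamma_\pm(r)&=p_\pm+r_\pm\big(\one_{(r^2,h^2)}-\kappa^{-1/2}r^{1+\kappa}N_\pm(r)\big).
\end{align*}
A direct computation gives $|N_\pm(r)|=r^{-\kappa}$ and
\[
\frac{1+\kappa}{\sqrt\kappa}\int_0^rs^\kappa N_\pm(s)\dd s=\one_{(0,r^2)}+\kappa^{-1/2}r^{1+\kappa}N_\pm(r).
\]
Hence $\Gamma_\pm$ has constant speed $r_\pm(1+\kappa)/\sqrt\kappa$. Writing $\one=\one_{(0,1)}$, its endpoints are
\[
\Gamma_-(0^+)=r_-\one,\qquad\Gamma_+(0^+)=\xi e_0+r_+\one,\qquad\Gamma_\pm(h)=p_\pm\mp r_\pm h\kappa^{-1/2}e .
\]
By \eqref{eq:trunk}, the segment from $\Gamma_-(h)$ to $\Gamma_+(h)$ has length $\ell(h)-Sh/\sqrt\kappa\ge0$.

Let $\Gamma:[0,T]\to\R e_0\oplus L^2(0,1)$ be the concatenation of $\Gamma_-$, of this segment, and of $\Gamma_+$ reversed, parametrized by arc length. Set $\rho(t)=r$ when $\Gamma(t)=\Gamma_\pm(r)$ lies on one of the two spirals, and $\rho(t)=h$ on the segment. The $L^2$-component of $\Gamma(t)$ vanishes on $(0,\rho(t)^2)$. By Lemma \ref{lem:min},
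\begin{equation}\label{eq:modelcost}
\int_0^T\rho^{-\kappa}=h^{-\kappa}\Big(\ell(h)-\frac{Sh}{\sqrt\kappa}\Big)+\frac{(1+\kappa)S}{\sqrt\kappa(1-\kappa)}h^{1-\kappa}=\Phi(h)=\cW .
\end{equation}

\emph{Step 2 -- Discretization.} Fix $q\in(0,1)$ and an integer $m\ge1$. For $1\le k\le m$, let $e_k$ be the normalized indicator function of $(q^{2k},q^{2k-2})$. Let $\Pi$ be the orthogonal projection onto the span of $e_0,\dots,e_m$, so that
\[
\Pi\one=\sum_{k=1}^mq^{k-1}\sqrt{1-q^2}\,e_k .
\]
Let $k(t)$ be the least $k\ge0$ with $q^k\le\rho(t)$, or $m$ if this is smaller. Then $\Pi\Gamma(t)$ lies in the span of $e_0,\dots,e_{k(t)}$, and $q^{-k(t)}\le1/(q\rho(t))$. The sets $I_k=\{t:k(t)=k\}$ are finite unions of intervals.

\emph{Step 3 -- A tree of frames.} Let $d\ge m+3$ and $E=c_d^\perp\times\R$. Given $y\in\bar B_1(0)$, let $y^\perp$ be its projection onto $c_d^\perp$, and set
\[
y_0=\big(y^\perp,\sqrt{1-|y^\perp|^2}\big),
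\]
a unit vector of $E$. Fix a small $\eta>0$. For each orthonormal family of fewer than $m$ vectors of $E$, fix an ordered set $U$, as in Lemma \ref{lem:code}, in its orthogonal complement.

We define $f_1,\dots,f_m$ recursively. Let $f_k$ be the first element of the set associated with $(f_1,\dots,f_{k-1})$ such that
\[
\Big|\frac{\langle y_{k-1},f_k\rangle}{|y_{k-1}|}-\sqrt{1-q^2}\Big|\le\eta,
\]
and put $y_k=y_{k-1}-\langle y_{k-1},f_k\rangle f_k$. As $\eta\to0$ we have $|y_k|\to q^k$ and $\langle y_0,f_k\rangle\to q^{k-1}\sqrt{1-q^2}$, uniformly in $y$ and $d$. We may thus fix $\eta=\eta(q,m)$ so that
\begin{equation}\label{eq:approx}
\Big|y_0-\sum_{k=1}^mq^{k-1}\sqrt{1-q^2}\,f_k\Big|\le2q^m .
\end{equation}
As $y$ varies, the family $(f_1,\dots,f_k)$ takes at most $M_k\coloneqq\big(C(\eta)(d+1)q^{-d-1}\big)^k$ values. Note that $M_k^{1/d}\to q^{-k}$.

\emph{Step 4 -- The network.} Let $\Psi_y$ be the linear map which sends $e_0$ to $\hat c_d$ and, for $1\le k\le m$, sends $e_k$ to the component of $f_k$ in $c_d^\perp$. Its norm is at most $1$. The $1$-Lipschitz curve $\gamma_y=\Psi_y\Pi\Gamma$ joins $r_-\tilde y$ to $\xi\hat c_d+r_+\tilde y$, where $\tilde y=\Psi_y\Pi\one$. By \eqref{eq:approx},
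\[
|\tilde y-y|\le2q^m+|\langle y,\hat c_d\rangle| .
\]

Superpose the curves $\gamma_y$ with respect to $\nu_d$. On $I_k$, the curve $\gamma_y$ depends only on $(f_1,\dots,f_k)$, so at most $M_k$ different curves occur there. By subadditivity and \eqref{eq:holder}, the resulting current has $\alpha$-mass at most $\sum_k|I_k|M_k^{\kappa/d}$. By \eqref{eq:modelcost}, this converges to
\[
\sum_{k=0}^m|I_k|\,q^{-k\kappa}\le q^{-\kappa}\,\cW .
\]
We correct the two marginals with Lemma \ref{lem:crude}(ii), using the coupling $(y,\tilde y)$. For $m$ large this yields
\[
\limsup W^\alpha(r_-\nu_d,\,c_d+r_+\nu_d)\le q^{-\kappa}\cW+Cq^{m(1-\kappa)},
\]
with $C$ independent of $q$ and $m$. Let $m\to\infty$ and then $q\to1$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorems \ref{thm:cost} and \ref{thm:shape}]
\emph{Step 1 -- Upper bound.} By Lemma \ref{lem:gauss}, $\wass(\nu_d^-,\nu_d^+)\to0$. By Lemma \ref{lem:crude}, replacing $\nu_d^-$ with $\nu_d^+$ changes the cost by $o(1)$. Lemma \ref{lem:gauss} also gives the hypothesis of Proposition \ref{prp:upper}. Hence the upper limit of the costs is at most $\cW$.

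\emph{Step 2 -- Lower bound when $r_\pm>0$.} Moving mass inside the unit ball by at most $1/d$, we may assume that $\nu_d^\pm$ have finite support. They still fill the ball, and the cost changes by $o(1)$. Let $\PP_d$ be rooted optimal plans given by (F3). The maps
\[
x_d(\gamma)=\frac{\gamma(0)}{r_-},\qquad y_d(\gamma)=\frac{\gamma(\infty)-c_d}{r_+}
\]
have laws $\nu_d^-$ and $\nu_d^+$. We apply Proposition \ref{prp:volume} to both maps and intersect the two sets $\mathcal G_d$.

Suppose that $\liminf\ener^\alpha(\PP_d)<\cW$. Then there is $\eps>0$ such that, along a subsequence, the sets $\{Z\le\cW-\eps\}$ have probability bounded away from $0$. Using Lemma \ref{lem:gauss}, we can choose $\gamma_d\in\mathcal G_d$ with $Z(\gamma_d)\le\cW-\eps$ and
\[
|x_d(\gamma_d)|,\ |y_d(\gamma_d)|\to1,\qquad\langle x_d(\gamma_d),c_d\rangle,\ \langle y_d(\gamma_d),c_d\rangle\to0 .
\]
Since $T_\infty\le Z$, we may assume \eqref{eq:conv}. The limit curve joins $r_-x$ to $c+r_+y$, where $x$ and $y$ are unit vectors orthogonal to $c$. With $\rho$ as in Proposition \ref{prp:two}, Proposition \ref{prp:volume} gives $\limsup\rho_{\gamma_d}\le\rho$ a.e., along a subsequence. By Fatou's lemma,
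\[
\cW-\eps\ge\liminf Z(\gamma_d)\ge\int_0^T\rho^{-\kappa}\ge\cW,
\]
a contradiction.

\emph{Step 3 -- Lower bound for a point source.} Let $\PP_d$ be optimal plans, with bounded energies, from $\delta_0$ to a spread sequence of compactly supported measures. They are rooted with $t_*=0$. We apply Proposition \ref{prp:volume} with $y_d(\gamma)=\gamma(\infty)$ and with the auxiliary vectors $c_d$ of that statement equal to $0$.

Let $\gamma_d\in\mathcal G_d$ have bounded $Z(\gamma_d)$, and suppose that $|\gamma_d(\infty)|\to R>0$. Along a subsequence, \eqref{eq:conv} holds and $\limsup\rho_{\gamma_d}\le\min\{1,D\}$ a.e., where $D$ is as in Proposition \ref{prp:calib}. Therefore
\begin{equation}\label{eq:fatou}
\liminf Z(\gamma_d)\ge\int_0^T\min\{1,D\}^{-\kappa}\ge F(R).
\end{equation}
Since $F$ is increasing, it follows that for all $R_0,\eps>0$,
\begin{equation}\label{eq:pointwise}
\PP_d\big(|\gamma(\infty)|\ge R_0,\ Z(\gamma)<F(R_0)-\eps\big)\to0 .
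\end{equation}

In the setting of Theorem \ref{thm:shape}, Lemma \ref{lem:gauss} gives $|\gamma(\infty)|\to R=\sqrt{1+\xi^2}$ in probability. Step 1 gives $\limsup\int Z\dd\PP_d\le F(R)$. Together with \eqref{eq:pointwise}, this shows that $\ener^\alpha(\PP_d)\to F(R)$ and that $Z\to F(R)$ in probability. By scaling and symmetry, this settles the cases $r_-=0$ and $r_+=0$. Theorem \ref{thm:cost} is proved.

\emph{Step 4 -- Convergence of the trajectories.} Remain in the setting of Theorem \ref{thm:shape}. Shrink $\mathcal G_d$, keeping $\PP_d(\mathcal G_d)\to1$, so that its curves satisfy (F2) and so that $Z\to F(R)$ and $|\gamma(\infty)|\to R$ uniformly on $\mathcal G_d$.

Take any $\gamma_d\in\mathcal G_d$. Every subsequence has a further subsequence along which \eqref{eq:fatou} holds, necessarily with equalities. The equality case of Proposition \ref{prp:calib} gives $T=L_R$ and $D=\varrho_R$, and it identifies the scalar products along the limit curve.

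It remains to treat the multiplicity. We know that $\liminf\rho_{\gamma_d}^{-\kappa}\ge\varrho_R^{-\kappa}$ a.e., and that the integrals converge. Extending these functions by zero beyond the stopping times, we obtain $\rho_{\gamma_d}^{-\kappa}\to\varrho_R^{-\kappa}$ in $L^1$. Since $\rho_{\gamma_d}$ is nonincreasing and $\varrho_R$ is continuous, the convergence holds at every $t\in(0,L_R)$.

All these limits are independent of the subsequence and of the choice of $\gamma_d\in\mathcal G_d$. They therefore hold in probability.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:const}]
(i) Proposition \ref{prp:upper}, with $c_d=0$, $r_-=0$ and $r_+=1$, applies to an arbitrary sequence of probability measures on $\bar B_1(0)$. It bounds the upper limit of the supremum by $F(1)=\Ck$. The uniform measures attain this bound, by Theorem \ref{thm:cost}.

(ii) Let $\mu_d$ be the uniform probability measure on the dilated optimal set, and let $\PP_d$ be optimal from $\delta_0$ to $\mu_d$. Comparison with the ball gives
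\[
\ener^\alpha(\PP_d)=\omega_d^{1/d}e_{\alpha,d}\le\Ck+o(1).
\]
In particular the supports of $\mu_d$ are uniformly bounded. Since $\mu_d(B_r(x))\le r^d$, the sequence is spread, and $\PP_d(|\gamma(\infty)|<r)\to0$ for every $r<1$. So \eqref{eq:pointwise} gives $\ener^\alpha(\PP_d)\to F(1)=\Ck$.

As $F$ is strictly increasing, \eqref{eq:pointwise} also forces $|\gamma(\infty)|\to1$ in probability. Thus $\int|y|^2\dd\mu_d\to1$. Lemma \ref{lem:gauss} now applies both to $\mu_d$ and to the uniform measure on the ball, which proves the second assertion.

(iii) By scaling, irrigating from one point a measure of mass $m$ and density at most $1$ costs at least $e_{\alpha,d}\,m^{\alpha+1/d}$. Since $\alpha+1/d>1$, convexity gives $Q(N)\ge e_{\alpha,d}N^{(\kappa-1)/d}$. Hence $c_{\alpha,d}\ge e_{\alpha,d}$.

Conversely, $\R^d$ can be covered by equal balls with density at most $Cd\log d$ \cite{Rog57}. For large $N$, the cube is therefore covered by $N$ balls of radius $r$ with $N\omega_dr^d\le 2Cd\log d$. Partition the cube accordingly, and irrigate each part from the center of its ball. By (i) and \eqref{eq:holder},
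\[
Q(N)\le(\Ck+o(1))\,rN^{\kappa/d},
\]
where the error depends only on $d$. Hence $\omega_d^{1/d}c_{\alpha,d}\le(\Ck+o(1))(2Cd\log d)^{1/d}$, and (ii) concludes the proof.
\end{proof}

\end{document}
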